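\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\up}{\overline{\pi}}
\newcommand{\lo}{\underline{\pi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{The Critical Time for Boundedness\\ of the Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic heat equation on $\R$ with space-time white noise and a Lipschitz coefficient $\sigma$ that is comparable to a linear function. For every bounded nonnegative initial function $u_0$, we show that the solution passes from bounded to unbounded at a nonrandom time $T_*\in[0,\infty]$, and we give a variational formula for $T_*$. If $\sigma'(0)$ exists and $|\log u_0(x)|\sim\Lambda(\log|x|)^{2/3}$, then $T_*=32\Lambda^3/(9\sigma'(0)^4)$. Under a Dini condition on $\sigma$ at the origin, we obtain a necessary and sufficient condition for boundedness that is valid at every time, $T_*$ included.
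\end{abstract}

\section{Introduction}

Chen, Khoshnevisan and Kim \cite{CKK} discovered that the solution of a parabolic stochastic PDE can be a bounded function of space for a while and unbounded later. In this paper we compute the time of that transition and examine the solution at that time.

Let $\xi$ be space-time white noise, and let $u=\{u_t(x)\}$ be the mild solution of
\begin{equation}\label{SHE}
 \partial_t u=\tfrac12u''+\sigma(u)\xi\qquad[t>0,\ x\in\R].
\end{equation}
It exists, is unique, and is continuous for $t>0$ \cite{Walsh}, under our standing assumptions:
\begin{enumerate}
\item[(a)] $u_0\in L^\infty(\R)$ is nonrandom, nonnegative, and not a.e.\ zero;
\item[(b)] $\sigma$ has a finite Lipschitz constant $L$, $\sigma(0)=0$, and $\ell:=\inf_{z\ne0}|\sigma(z)/z|>0$.
\end{enumerate}
Solutions are nonnegative, and ordered initial functions give ordered solutions \cite{Mueller,CH}. After changing the sign of $\xi$ if necessary, we may assume that
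\[
 g(z):=\sigma(z)/z\in[\ell,L]\qquad[z>0].
\]

We are interested in $M(t):=\sup_{x\in\R}u_t(x)$. This is infinite if $\inf u_0>0$ \cite{CJK}, and finite if $u_0$ is Lipschitz with compact support \cite{FK}. The main theorem of \cite{CKK} treats even functions $u_0$ that decrease to zero on $[0,\infty)$ and for which
\begin{equation}\label{Lambda}
 \Lambda:=\lim_{|x|\to\infty}\frac{|\log u_0(x)|}{(\log|x|)^{2/3}}\in[0,\infty]
\end{equation}
exists. It states that $M$ is always finite if $\Lambda=\infty$, is infinite at all positive times if $\Lambda=0$, and otherwise becomes infinite at a random time $\mathcal T$. That time is located only between two unspecified multiples of $\Lambda^3$, and nothing is said about $M(\mathcal T)$.

Our results compare two nonrandom functions. The first depends only on $u_0$. Call the cell $[j/\sqrt h,(j+1)/\sqrt h]$, $j\in\Z$, \emph{$h$-heavy} if the average of $u_0$ over it is at least $\e^{-h}$, and let
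\[
 N(h):=\text{the number of $h$-heavy cells}.
\]
This number may be infinite, and by (a) it tends to infinity with $h$. The second function depends only on $\sigma$. For $\rho\in L^2(\R_+\times\R)$, with norm $\|\rho\|$, let $\varphi[f,\rho]$ be the mild solution of
\begin{equation}\label{control}
 \partial_s\varphi=\tfrac12\varphi''+\sigma(\varphi)\rho,\qquad\varphi_0=f,
\end{equation}
and define
\[
 I(h):=\inf\left\{\tfrac12\|\rho\|^2:\ \varphi_1[\e^{-h},\rho](0)\ge1\right\}.
\]

\begin{theorem}\label{th:main}
Assume (a) and (b), and let
\[
 T_*:=\liminf_{h\to\infty}\left(\frac{I(h)}{\log N(h)}\right)^2\in[0,\infty].
\]
\begin{enumerate}
\item With probability one, $M(t)<\infty$ and $\lim_{|x|\to\infty}u_t(x)=0$ for all $t\in(0,T_*)$.
\item With probability one, $M(t)=\infty$ for all $t>T_*$.
\item If $0<T_*<\infty$, then $\P\{M(T_*)<\infty\}$ is $0$ or $1$.
\end{enumerate}
Moreover, $I(h)\asymp h^{3/2}$ as $h\to\infty$. If $g$ is slowly varying at $0$, then
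\begin{equation}\label{explicit}
 I(h)\sim\frac{4\sqrt2}{3}\left(\int_{\e^{-h}}^1g(z)^{-4/3}\,\frac{\d z}{z}\right)^{3/2}.
\end{equation}
\end{theorem}

If \eqref{Lambda} exists, then $h^{-3/2}\log N(h)\to\Lambda^{-3/2}$. So the time $\mathcal T$ of \cite{CKK} is not random, and we have the following.

\begin{corollary}
If \eqref{Lambda} exists, then $T_*=\Lambda^3\liminf_{h\to\infty}I(h)^2/h^3$. If in addition $g(0+)=\lambda$ exists, then
\[
 T_*=\frac{32\,\Lambda^3}{9\lambda^4}.
\]
\end{corollary}

The next theorem also covers the critical time. Its hypothesis holds, for instance, when $\sigma$ is $C^{1,\alpha}$ near $0$ for some $\alpha>0$.

\begin{theorem}\label{th:crit}
Assume (a) and (b), and that for some $\lambda>0$,
\begin{equation}\label{Dini}
 \int_0^1\omega(b)\,\frac{\d b}{b}<\infty,\qquad\text{where }\omega(b):=\sup_{0<z\le b}|g(z)-\lambda|.
\end{equation}
Fix $t>0$. Then $M(t)<\infty$ a.s.\ if there is a constant $C$ such that
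\begin{equation}\label{test}
 \log N(h)\le J_t(h)+C\sqrt h\quad\text{for all large $h$},\qquad\text{where }J_t(h):=\frac{4\sqrt2\,h^{3/2}}{3\lambda^2\sqrt t},
\end{equation}
and $M(t)=\infty$ a.s.\ otherwise. If $u_0$ is even and nonincreasing on $[0,\infty)$, then \eqref{test} is equivalent to
\begin{equation}\label{bigO}
 u_0(x)=O\left(\exp\left\{-\left(\tfrac{9}{32}\lambda^4t\right)^{1/3}(\log x)^{2/3}\right\}\right)\qquad\text{as }x\to\infty.
\end{equation}
\end{theorem}

Thus $\Lambda$ does not decide the critical case. The solution is bounded at time $T_*$ if $u_0(x)\asymp\exp\{-\Lambda(\log|x|)^{2/3}\}$, and it is unbounded if that profile is multiplied by $\log\log|x|$. When \eqref{Dini} fails, we obtain only the zero--one law at the single time $T_*$.

The closest sharp results that we know of concern linear $\sigma$. For $\sigma(z)=z$ and $u_0\equiv1$, X.~Chen \cite[Theorem 1.7]{XChen} proved that $\max_{|x|\le R}\log u_t(x)\sim\frac34(2t/3)^{1/3}(\log R)^{2/3}$. See also \cite{HL} for compactly supported data and \cite{Pu} for the spatial minimum. Chen's theorem predicts the number $32/9$, but it relies on linearity, and it does not reach the precision of \eqref{bigO}. For linear $\sigma$, the control problem \eqref{control} and its $\mathrm{sech}^2$ optimizer come from the weak-noise theory of the KPZ equation \cite{LT,GLT}. The plan of localizing the equation and then applying the Borel--Cantelli lemma is that of \cite{CJK,CKK}. We do not use the trichotomy itself.\footnote{In the arXiv version of \cite{CKK}, the last step infers $M(t)\ge n$ from the fact that $M$ reached the level $n$ earlier. That inference needs a justification. Theorem \ref{th:main} proves the threshold property independently.}

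Throughout, $p_t$ is the heat kernel and $\|\cdot\|_q$ is the norm of $L^q(\P)$. The letters $c,C$ denote positive finite constants that may change from line to line and never depend on the large parameters $h$ and $k$.

\section{The Cost of a Peak via Feedback Control}

We will build a peak by climbing through many levels. Upper bounds on probabilities restart each stage from a constant function, whereas lower bounds can only restart from a bump. The corresponding costs are
\begin{align*}
 \cA(a,b)&:=\inf\left\{S+\tfrac12\|\rho\|^2:\ \varphi_S[a,\rho](0)\ge b\right\},\\
 \cB(a,b)&:=\inf\left\{S+\tfrac12\|\rho\|^2:\ \varphi_S[a\1_{[-1,1]},\rho]\ge b\text{ on some interval of length }2\right\},
\end{align*}
where the infima are over $S>0$ and $\rho$. The main point of this section is that they nearly agree, however much $g$ oscillates.

\begin{theorem}\label{th:bump}
There is a constant $C$, depending only on $(\ell,L)$, such that
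\[
 \cB(a,a\e^B)\le\cA(a,a\e^B)+\frac{CB}{\log B}\qquad\text{for all $a>0$ and $B\ge2$.}
\]
\end{theorem}

All constants in this section depend only on $(\ell,L)$. These two numbers are also admissible for $z\mapsto\sigma(az)/a$, so we can always normalize the starting level to be $1$.

By the Cauchy--Schwarz inequality, $|\int_0^sp_{s-r}*(F_r\rho_r)\,\d r|\le s^{1/4}\|\rho\|\sup|F|$. Hence \eqref{control} is well posed in $L^\infty$, and its solution is continuous in $\rho$. The same bound shows that a solution of $\partial_s\varphi=\frac12\varphi''+V\varphi$ at most doubles its supremum during a time interval $J$ with $|J|^{1/4}\|V\1_J\|\le\frac12$. Cutting $[0,s]$ into such intervals gives
\begin{equation}\label{growth}
 \sup|\varphi_s|\le2\exp\{C(s+\|V\|^2)\}\sup|\varphi_0|.
\end{equation}
This linear equation preserves positivity. By linearizing differences, we see that $\varphi[f,\rho]$ is nondecreasing in $f\ge0$ and in $\rho$. In particular, it suffices to consider $\rho\ge0$.

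\begin{lemma}\label{lem:elem}
Let $\cA_h:=\cA(\e^{-h},1)$. Then $I(h)=2(\cA_h/3)^{3/2}$. Moreover, for $a<b<b'$,
\begin{gather}
 \cA(a,b)+\cA(b,b')\le\cA(a,b')\le\cB(a,b')\le\cB(a,b)+\cB(b,b'),\label{chain}\\
 c\log(b/a)-C\le\cA(a,b)\le\cB(a,b)\le C+C\log(b/a).\label{linear}
\end{gather}
\end{lemma}

\begin{proof}
By parabolic scaling, the least value of $\frac12\|\rho\|^2$ that leads from $\e^{-h}$ to $1$ in time $S$ is $I(h)/\sqrt S$. Minimizing $S+I(h)/\sqrt S$ gives the first claim.

The function $\varphi_s[a,\rho]$ tends to $a$ at $\pm\infty$, and its supremum is continuous in $s$. Stop when the supremum first equals $b$, and compare with the constant function $b$ from then on. This proves the first inequality in \eqref{chain}. The other two follow from comparison and concatenation.

The lower bound in \eqref{linear} follows from \eqref{growth}. For $\rho=\Gamma\1_{[0,1]\times[-2,2]}$, the Feynman--Kac formula gives $\varphi_1[a\1_{[-1,1]},\rho]\ge ca\e^{\ell\Gamma}$ on $[-1,1]$. Hence $\cB(a,\e a)\le C$, and iteration gives the upper bound.
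\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bump}]
We may assume that $a=1$ and that $B$ is large. Take a nearly optimal control for $\cA(1,\e^B)$, truncate it, stop it when the supremum first equals $\e^B/2$, and translate. We obtain $S$ and a bounded $\rho\ge0$ such that $\varphi:=\varphi[1,\rho]$ satisfies
\[
 S+\tfrac12\|\rho\|^2\le\cA(1,\e^B)+1\le CB,\qquad1\le\varphi\le\varphi_S(0)=\e^B/2\quad\text{on }[0,S]\times\R.
\]
Since $\int_0^\infty\!\int(p_s(y+x)-p_s(y))^2\,\d y\,\d s=|x|$, we have $|\varphi_S(x)-\varphi_S(0)|\le L\e^B\|\rho\||x|^{1/2}$. Therefore $m:=\int_{-1}^1\varphi_S\ge c\e^B/B$.

\emph{Step 1: a source.} Let $V:=g(\varphi)\rho$. Let $\mathbf E$ denote integration over Brownian paths $X$ started from Lebesgue measure on $[-1,1]$, and put $Y:=\int_0^SV_{S-r}(X_r)\,\d r$. Then $m=\mathbf E\e^Y$, and $\mathbf E\e^{2Y}\le\e^{CB}$ by \eqref{growth}. As $S\le CB$, the Cauchy--Schwarz inequality gives $\mathbf E[\e^Y;|X_S|>C_1B]\le m/2$ for a large constant $C_1$. So the indicator function $f$ of some interval of length $2$ satisfies
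\[
 \mathbf E[f(X_S)\e^Y]\ge cm/B.
\]
Let $\mathbf Q$ be the probability measure on paths with density proportional to $f(X_S)\e^Y$. Let $\mu_s$ be the density of $X_{S-s}$ under $\mathbf Q$. Because $V$ is bounded, $\mu$ is bounded and square integrable on $[0,S]\times\R$.

\emph{Step 2: feedback.} For a gain $\kappa\ge1$, let $\psi$ solve
\[
 \partial_s\psi=\tfrac12\psi''+\sigma(\psi)\tilde\rho,\qquad\psi_0=f,\qquad\text{where }\tilde\rho:=\rho+\kappa\mu\Theta,\quad\Theta:=1-\psi/\varphi.
\]
The nonlinearity is Lipschitz in $\psi\in[0,\varphi]$, and both $0$ and $\varphi$ solve this differential equation. Hence $\psi$ exists, and $0<\psi\le\varphi$ for $s>0$. The identity
\[
 g(\psi)-g(\varphi)=\frac{\sigma(\psi)-\sigma(\varphi)}{\varphi}+g(\psi)\Theta
\]
shows that $|g(\psi)-g(\varphi)|\le2L\Theta$. So $\tilde V:=g(\psi)\tilde\rho$ satisfies $\tilde V-V\ge\Theta(\ell\kappa\mu-2L\rho)$. By the Feynman--Kac formula and Jensen's inequality under $\mathbf Q$,
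\[
 \tilde m:=\int_{-1}^1\psi_S\ge\mathbf E[f(X_S)\e^Y]\exp\iint\mu(\tilde V-V).
\]
With $d:=\log(m/\tilde m)\ge0$, it follows that
\begin{equation}\label{balance}
 d+\iint\mu\Theta(\ell\kappa\mu-2L\rho)\le C\log B.
\end{equation}

\emph{Step 3: the choice of gain.} Define
\[
 P:=\iint(\kappa\mu)^2\Theta,\qquad Q(\kappa):=\iint\kappa\mu\rho\,\1\{\ell\kappa\mu\le4L\rho\}.
\]
Then $\iint\kappa\mu\rho\Theta\le Q(\kappa)+\ell P/(4L)$. We multiply \eqref{balance} by $\kappa$ to get
\[
 \kappa d+\tfrac12\ell P\le C\kappa\log B+2LQ(\kappa).
\]
Summing a geometric series at each space-time point gives $\sum_{j\ge0}Q(2^j)\le(8L/\ell)\|\rho\|^2\le CB$. Hence some $\kappa=2^j\le\sqrt B$ has $Q(\kappa)\le CB/\log B$. For this gain, $d+P\le CB/\log B$, and so
\[
 \tfrac12\|\tilde\rho\|^2\le\tfrac12\|\rho\|^2+Q(\kappa)+CP\le\tfrac12\|\rho\|^2+CB/\log B.
\]
After one more unit of time without control, $\psi\ge c\tilde m\ge\exp\{B-CB/\log B\}$ on $[-1,1]$. By \eqref{linear}, the remaining climb to $\e^B$ costs at most $CB/\log B$.
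\end{proof}

We will use the theorem in the following form.

\begin{lemma}\label{lem:add}
Fix $B\ge3$. Let $b_j:=b_0\e^{jB}$ for $0\le j\le n$, where $\log b_0=-h+o(h)$ and $\log b_n=o(h)$ as $h\to\infty$. Then each of the sums
\[
 \sum_{j<n}\cA(b_j,b_{j+1}/2),\qquad\sum_{j<n}\cA(b_j,b_{j+1}),\qquad\sum_{j<n}\cB(b_j,2b_{j+1})
\]
is within $Ch/\log B+o(h)$ of $\cA_h$. Also, $I(h+1)\sim I(h)\asymp h^{3/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elem} and monotonicity, multiplying either argument of $\cB$ by $\e^{\pm r}$ changes $\cB$ by at most $C(1+r)$. Combined with Theorem \ref{th:bump}, this shows that corresponding terms of the three sums differ by at most $CB/\log B$. It also shows that $\cA(b_0,b_n)$ and $\cA_{h+1}$ are both $\cA_h+o(h)$. By \eqref{chain}, $\cA(b_0,b_n)$ lies between the second and the third sum. Finally, $\cA_h\asymp h$ by \eqref{linear}.
\end{proof}

\begin{proof}[Proof of \eqref{explicit}]
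Let $\alpha:=2\cdot3^{1/3}$, and suppose first that $\sigma(z)=\lambda z$ with $\lambda\in[\ell,L]$. Choose $\beta$ with $\beta^3=3\lambda^2$. The control $\rho_s(x)=\lambda^{-1}\beta^2\,\mathrm{sech}^2(\beta x)$ has $\frac12\int\rho_s^2=2$, and $\e^{\beta^2s/2}\,\mathrm{sech}(\beta x)$ solves the corresponding equation. Thus $\cA(1,\e^B)\le6B/\beta^2=\alpha\lambda^{-4/3}B$.

Conversely, Sz.-Nagy's inequality \cite{Nagy} states that $\|\phi\|_{L^4}^4\le3^{-1/2}\|\phi'\|_{L^2}\|\phi\|_{L^2}^3$. Together with the energy identity, it gives, for square-integrable initial data,
\[
 \frac{\d}{\d s}\log\|\varphi_s\|_{L^2}\le\sup_{y>0}\left\{3^{-1/4}\lambda\|\rho_s\|_{L^2}\sqrt y-\frac{y^2}{2}\right\}
 =\frac{3\lambda^{4/3}}{\alpha}\left(\frac{\|\rho_s\|_{L^2}}{2}\right)^{4/3}\le\frac{\lambda^{4/3}}{\alpha}\left(1+\frac{\|\rho_s\|_{L^2}^2}{2}\right).
\]
Hence $\cB(1,\e^B)\ge\alpha\lambda^{-4/3}B$.

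For general $\sigma$, a trajectory with $\rho\ge0$ that starts from the constant $a$ stays in $[a,b]$ until its supremum reaches $b$. So $\cA(a,b)$ depends only on $\sigma|_{[a,b]}$, and it does not increase when that function increases. With extrema taken over $[a,a\e^B]$, Theorem \ref{th:bump} now gives
\[
 \alpha(\max g)^{-4/3}B-CB/\log B\le\cA(a,a\e^B)\le\alpha(\min g)^{-4/3}B.
\]
If $g$ is slowly varying, then $\max g/\min g\to1$ as $a\to0$. Apply Lemma \ref{lem:add}, and let $h\to\infty$ and then $B\to\infty$. This yields $\cA_h\sim\alpha\int_{\e^{-h}}^1g(z)^{-4/3}\,\d z/z$, which is \eqref{explicit}.
\end{proof}

\section{Tail Probabilities via Small-Noise Analysis}

Write $u^f$ for the solution of \eqref{SHE} with initial function $f$. We consider two classes of functions $f$ with $0\le f\le\|u_0\|_\infty$:
\begin{itemize}
\item $f\in\mathcal U_h$ if $f$ vanishes off $[-h^3,h^3]$ and its average over every interval of length $h^{-1/2}$ is at most $2\e^{-h}$;
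\item $f\in\mathcal L_h$ if $f$ vanishes off $[0,h^{-1/2}]$ and its average over that interval is at least $\e^{-h}$.
\end{itemize}
Given $0<\tau\le T$ and $K>0$, define
\[
 \up(h):=\sup_{f\in\mathcal U_h}\P\Big\{\sup_{[\tau,T]\times[0,1]}u^f\ge K\Big\},\qquad
 \lo(h):=\inf_{f\in\mathcal L_h}\,\inf_{t\in[\tau,T]}\,\sup_{x\in\R}\P\{u^f_t(x)\ge K\}.
\]

\begin{theorem}\label{th:tails}
For all $\tau$, $T$ and $K$ as above,
\[
 \liminf_{h\to\infty}\frac{\log\lo(h)}{I(h)}\ge-\frac1{\sqrt\tau}\qquad\text{and}\qquad\limsup_{h\to\infty}\frac{\log\up(h)}{I(h)}\le-\frac1{\sqrt T}.
\]
\end{theorem}

For $k\ge1$, the \emph{$k$-rescaled} solution $v_s(x):=u_{s/k^2}(x/k)$ solves
\begin{equation}\label{SHEk}
 \partial_sv=\tfrac12v''+k^{-1/2}\sigma(v)\xi
\end{equation}
for a new white noise, which we still call $\xi$. The proof of Theorem \ref{th:tails} rests on three lemmas about this equation.

The first is a standard moment estimate, which contains a version of the insensitivity bound of \cite{CKK}. A \emph{weight} is a function $w>0$ such that $w(x)\le\e^{|x-y|}w(y)$ for all $x,y$. For a random function $F$, put $|F|_{q,w}:=\sup_x\|F(x)\|_q/w(x)$.

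\begin{lemma}\label{lem:mom}
Let $16\le q\le16k$ and $T,R>0$. Suppose that $D$ is predictable, $\sup_{s\le T}|D_s|_{q,1}<\infty$, and
\[
 D_s(x)=(p_s*D_0)(x)+\int_0^s\!\!\int p_{s-r}(x-y)\left[k^{-1/2}F_r(y)\,\xi(\d r\,\d y)+G_r(y)\rho_r(y)\,\d r\,\d y\right],
\]
where the integrands are predictable, $|F|\le R|D|+\Psi$, $|G|\le R|D|$, and $\|\rho\|\le R$. Suppose that $|D_0|_{q,w}+\sqrt{q/k}\,\sup_{s\le T}|\Psi_s|_{q,w}\le\Gamma$. Then, with constants that depend only on $T$, $R$ and $\tau$:
\begin{enumerate}
\item $|D_s|_{q,w}\le C\Gamma$ for $s\le T$.
\item For $0<\tau\le T$, the $C^{1/16}$ norm of $D$ on $[\tau,T]\times[n,n+1]$ has $L^q(\P)$ norm at most $C\Gamma w(n)$.
\item If $\|\sup_{[n,n+1]}|D_0|\,\|_q\le\Gamma w(n)$ for all $n$, then $\|\sup_{[0,T]\times[n,n+1]}|D|\,\|_q\le C\Gamma w(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Burkholder--Davis--Gundy inequality, with constant $2\sqrt q$, to the stochastic integral, and the Cauchy--Schwarz inequality to the other integral. Minkowski's inequality and the bound $\int p_s(x-y)^2w(y)^2\,\d y\le Cs^{-1/2}w(x)^2$ then give
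\[
 |D_s|_{q,w}^2\le C\Gamma^2+C\int_0^s(s-r)^{-1/2}|D_r|_{q,w}^2\,\d r.
\]
Gronwall's lemma proves (1). (To keep all terms finite, use the weight $w+\varepsilon$ and let $\varepsilon\downarrow0$.)

The same inequalities bound the $L^q(\P)$ norm of an increment of $D_s-p_s*D_0$ on $[0,T]\times[n,n+1]$ by $C\Gamma w(n)(|s-s'|^{1/4}+|x-x'|^{1/2})$. By Kolmogorov's theorem, whose constant is uniform in $q\ge16$, the $C^{1/16}$ norm of $D_s-p_s*D_0$ on that box has $L^q(\P)$ norm at most $C\Gamma w(n)$. In (2) and (3), the remaining term $p_s*D_0$ is handled by the Gaussian decay of $p$ and its derivatives.
\end{proof}

The second lemma converts bounds on local mass into pointwise bounds. Its proof follows the treatment of rough initial data in \cite{CD}.

\begin{lemma}\label{lem:rough}
Let $16\le q\le k$, and let $v$ solve \eqref{SHEk} with a bounded nonrandom initial function $f\ge0$. If $\int_n^{n+1}f\le mw(n)$ for all $n\in\Z$, then
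\[
 \Big\|\sup_{[n,n+1]}|v_1-p_1*f|\Big\|_q\le Cm\sqrt{q/k}\,w(n).
\]
\end{lemma}

\begin{proof}
Let $f_s:=p_s*f$. Since $\|p_{s-r}(x-\cdot)p_r(\cdot-z)\|_{L^2}=p_s(x-z)\|p_{r(s-r)/s}\|_{L^2}$, Minkowski's inequality gives
\[
 \int p_{s-r}(x-y)^2f_r(y)^2\,\d y\le f_s(x)^2\left(r^{-1/2}+(s-r)^{-1/2}\right).
\]
Picard iteration then yields $\|v_s(x)-f_s(x)\|_q\le C\sqrt{q/k}\,f_s(x)$ for $s\le1$. For $s\in[\frac12,1]$ we have $f_s\le Cmw$. Now apply Lemma \ref{lem:mom} to $v_s-f_s$, starting at time $\frac12$.
\end{proof}

If $f\in\mathcal L_h$, then its $k$-rescaled version has mass at least $\frac12\e^{-h}\min(1,k/\sqrt h)$ on some unit interval. Discard the rest of that function, and apply Lemma \ref{lem:rough} with $q=16$. For large $k$, we find a nonrandom interval $J$ of length $2$ such that
\begin{equation}\label{start}
 \P\left\{v_1\ge c\,\e^{-h}\min(1,k/\sqrt h)\text{ on }J\right\}\ge\tfrac12.
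\end{equation}

The third lemma is a Freidlin--Wentzell estimate that is uniform in $\sigma$.

\begin{lemma}\label{lem:FW}
Fix $R\ge1$ and $B\ge3$. The following hold for solutions of \eqref{SHEk} once $k\ge k_0(\ell,L,R,B)$.
\begin{enumerate}
\item If $v_0=f$, $\rho$ and $S$ are nonrandom, with $0\le f\le R$, $\|\rho\|\le R$ and $S\le R$, then for every interval $J$ of length $2$,
\[
 \P\left\{|v_S-\varphi_S[f,\rho]|\le1\text{ on }J\right\}\ge\exp\left\{-k\left(\tfrac12\|\rho\|^2+1\right)\right\}.
\]
\item If $v_0\equiv1$ and $\theta:=\inf\{s:\max_{[0,1]}v_s\ge\e^B\}$, then $\E\e^{-k\theta}\le\exp\{-k(\cA(1,\e^B/2)-1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be predictable with $\|\rho\|\le R$, and let $v^\rho$ solve \eqref{SHEk} with $\xi$ replaced by $\xi+\sqrt k\rho$. By \eqref{growth}, $\varphi:=\varphi[f,\rho]$ is bounded on $[0,R]\times\R$ by a nonrandom constant. Lemma \ref{lem:mom}, with $D=v^\rho-\varphi$ and $\Psi=L\varphi$, gives
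\begin{equation}\label{close}
 \P\Big\{\sup_{[0,R]\times J}|v^\rho-\varphi|>1\Big\}\le Ck^{-8}.
\end{equation}

By the Cameron--Martin theorem, the probability in (1) is the expectation of $\exp\{-\sqrt k\,\xi(\rho)-\frac k2\|\rho\|^2\}$ over the corresponding event for $v^\rho$. That event and $\{\xi(\rho)\le2R\}$ each have probability at least $\frac34$. This proves (1).

For (2) we use the following variational formula \cite[Theorem 2]{BDM}. If $H$ is a bounded measurable function of the noise on a finite time interval, then $-\log\E\e^{-H(\xi)}=\inf_\rho\E[H(\xi+\rho)+\frac12\|\rho\|^2]$, where $\rho$ ranges over predictable fields with $\|\rho\|<\infty$ a.s. Put $a:=\cA(1,\e^B/2)\le CB$, and let $\theta^\rho$ be the hitting time for $v^\rho$. Then
\[
 -k^{-1}\log\E\e^{-k\theta}\ge-k^{-1}\log\E\e^{-k\min(\theta,a)}=\inf_\rho\E\left[\min(\theta^\rho,a)+\tfrac12\|\rho\|^2\right].
\]
Switching $\rho$ off when its cost $\frac12\|\rho\|^2$ reaches $a$ does not change the event that the last bracket is at least $a$. So we may use \eqref{close}, with a larger $R$. Outside the event in \eqref{close}, $\theta^\rho<a$ implies that $\max_{[0,1]}\varphi_{\theta^\rho}\ge\e^B/2$, and hence that $\theta^\rho+\frac12\|\rho\|^2\ge a$. The infimum is therefore at least $a(1-Ck^{-8})\ge a-1$.
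\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}: Part 1]
We begin with the lower bound. Fix a large $B$. Let $b_0:=\e^{-h}/h$ and $b_j:=b_0\e^{jB}$, and let $n$ be the least integer with $b_n\ge K$. For $j<n$, choose $(S_j,\rho_j)$ that attains $\cB(b_j,2b_{j+1})$ to within $1$. Put
\[
 S:=1+\sum_{j<n}S_j,\qquad E:=\sum_{j<n}\left(\tfrac12\|\rho_j\|^2+1\right).
\]
By Lemma \ref{lem:add}, $S+E\le\cA_h+Ch/\log B+o(h)$. Since $\|\rho_j\|^2\le CB$, the doubling bound that precedes \eqref{growth} forces $S_j\ge c(B)$.

Given $f\in\mathcal L_h$ and $t\in[\tau,T]$, rescale by $k:=\sqrt{S/t}\ge c(B,T)\sqrt h$. By \eqref{start}, $v_1\ge b_0$ on a nonrandom interval of length $2$ with probability at least $\frac12$. Now apply Lemma \ref{lem:FW}(1) successively to $v/b_j$, using the Markov property and comparison between stages. Stage $j$ turns a bump of height $b_j$ into one of height $b_{j+1}$ at a nonrandom location. Consequently, for some $x$,
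\[
 \P\{u^f_t(x)\ge K\}\ge\tfrac12\e^{-kE}.
\]
By the arithmetic--geometric mean inequality, $kE=E\sqrt{S/t}\le2\{(S+E)/3\}^{3/2}/\sqrt\tau$. Recall that $I(h)=2(\cA_h/3)^{3/2}$, and let $h\to\infty$ and then $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}: Part 2]
For the upper bound, let $f\in\mathcal U_h$ and $b_0:=h^3\e^{-h}$. Let $\Omega_*$ be the event that
\[
 u^f_{h^{-4}}\le b_0\ \text{ on }[-2h^3,2h^3]\qquad\text{and}\qquad u^f_t(x)\le b_0\ \text{ for all }t\le T,\ |x|\ge2h^3.
\]
Lemma \ref{lem:rough}, with $q=k=h^2$, $w=1$ and $m=2h^2\e^{-h}$, shows that the first condition fails with probability at most $Ch^5(C/h)^{h^2}$. Lemma \ref{lem:mom}, with $k=1$, $q=16$ and $w(x)=\e^{h^3-|x|}$, shows that the second fails with probability at most $C\e^{-16(h^3-h)}$. Thus $\P(\Omega_*^c)\le\e^{-h^2}$ for large $h$.

Now take $k:=(\cA_h/3T)^{1/2}\asymp\sqrt h$, and let $v$ be the $k$-rescaled solution with its time origin moved to $t=h^{-4}$. Let $b_j:=b_0\e^{jB}$, and let $n$ be the largest integer with $b_n\le K$. Put $\theta_0:=0$. For $j\ge1$, let $\theta_j$ be the first time that the maximum of $v$ over $[-2kh^3,2kh^3]$ is at least $b_j$. Let $\Omega_j$ be the event that $\theta_j<\infty$ and $v_{\theta_j}\le b_j$ on all of $\R$.

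On $\Omega_j$, we compare with the solution that starts from the constant $b_j$ at time $\theta_j$. The strong Markov property, Lemma \ref{lem:FW}(2), and a sum over unit intervals give
\[
 \E\left[\e^{-k(\theta_{j+1}-\theta_j)}\,\middle|\,\mathcal F_{\theta_j}\right]\le Ckh^3\exp\{-k(\cA(b_j,b_{j+1}/2)-1)\}\qquad\text{on }\Omega_j.
\]
If $\Omega_*$ occurs and $u^f$ reaches $K$ in $[\tau,T]\times[0,1]$, then $\theta_n\le k^2T$ and $\Omega_0,\dots,\Omega_{n-1}$ all occur. Since $Ckh^3\le\e^k$, Chebyshev's inequality and Lemma \ref{lem:add} yield
\[
 \up(h)\le\e^{-h^2}+\exp\left\{k^3T-k\left(\cA_h-Ch/\log B-o(h)\right)\right\}.
\]
Our choice of $k$ makes $k\cA_h-k^3T=I(h)/\sqrt T$. Let $h\to\infty$ and then $B\to\infty$.
\end{proof}

\section{Sharper Tail Probabilities via Linearization}

Multiplying $u_0$ by a constant changes $J_t(h)$ by an amount of order $\sqrt h$. That is the accuracy needed at the critical time. In this section we assume \eqref{Dini} and take $\tau=T=t$.

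\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item For every $K$ there is a $C$ such that $\lo(h)\ge\exp\{-J_t(h)-C\sqrt h\}$ for large $h$.
\item For every $C$ there is a $K$ such that $\up(h)\le\exp\{-J_t(h)-C\sqrt h\}$ for large $h$.
\end{enumerate}
\end{theorem}

Let $\gamma:=\lambda^4/24$ and $k:=\lceil(h/3\gamma t)^{1/2}\rceil$, so that
\begin{equation}\label{kh}
 3\gamma k^2t=h+O(k),\qquad k(h-\gamma k^2t)=J_t(h)+O(k).
\end{equation}
Let $Z$ denote a solution of \eqref{SHEk} with $\sigma(z)=\lambda z$. Random initial functions are always independent of the subsequent noise.

We need two lemmas, the first of which concerns only the linear equation. It uses the known representation of moments by attractive Brownian particles (see \cite{Tsai}), and Ehrhard's inequality, which is applied to polymer models in \cite{LX}.

\begin{lemma}\label{lem:PAM}
\begin{enumerate}
\item $|Z_s|_{k,1}\le2\e^{\gamma s}|Z_0|_{k,1}$ for all $s\ge0$.
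\item Let $Z_0=\1_{[-1,1]}$ and $S=k^2t-2$. For every $R$ there is a $c>0$ such that, for large $k$,
\[
 \P\{Z_S(0)>y\}\ge\left(c\,\e^{\gamma S}/y\right)^k\qquad\text{whenever }|\log y-3\gamma S|\le Rk.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu:=\lambda^2/k$. For an integer $q\ge2$ and a bounded nonrandom initial function $f$, the moment formula \cite{BC,HN} is
\[
 \E[Z_s(0)^q]=\mathbf E\Big[\prod_{i\le q}f(X^i_s)\exp\Big\{\nu\sum_{i<j}\int_0^s\delta_0(X^i_r-X^j_r)\,\d r\Big\}\Big],
\]
where the $X^i$ are independent Brownian motions started at $0$. Tanaka's formula writes the exponent as $\frac\nu2\sum_{i<j}|X^i_s-X^j_s|$ plus a martingale whose quadratic variation is $\nu^2q(q^2-1)s/12$. So Girsanov's theorem gives
\begin{equation}\label{tilt}
 \E[Z_s(0)^q]=\e^{\gamma sq(q^2-1)/k^2}\,\mathbf E^*\Big[\prod_{i\le q}f(X^i_s)\exp\Big\{\frac\nu2\sum_{j<q}j(q-j)\Delta_j(s)\Big\}\Big].
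\end{equation}
Here $\Delta_1,\dots,\Delta_{q-1}$ are the gaps between the ordered particles, and under $\mathbf P^*$ the $j$th particle from the left has drift $\frac\nu2(q+1-2j)$.

We use two facts about this system. First, the gaps have a stationary law under which they are independent and exponential with rates $\nu j(q-j)$, and the center of mass is a Brownian motion of variance $s/q$ that is independent of the gaps \cite[Theorem 8]{PP}. Second, gap processes with ordered initial values can be coupled so that they stay ordered \cite[Theorem 3.1]{Sar}. Our gaps start at zero, so they are dominated by the stationary ones.

It follows that the last expectation in \eqref{tilt} is at most $2^{q-1}$ when $0\le f\le1$. For (1), bound $|Z|$ by the solution started from $|Z_0|$, condition on $Z_0$, and use H\"older's inequality in the form $\E\prod_{i\le k}|Z_0(x_i)|\le|Z_0|_{k,1}^k$.

In the setting of (2), let $q\in\{k-1,k,k+1\}$. All particles lie in $[-1,1]$ if the center of mass lies in $[-\frac12,\frac12]$ and every gap is at most $1/(2q)$. So the last expectation in \eqref{tilt} is at least
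\[
 ck^{-1/2}\prod_{j<q}\left(1-\e^{-\nu j(q-j)/2q}\right)\ge ck^{-1/2}\prod_{j<q}\frac{c\,j(q-j)}{q^2}\ge\e^{-Ck}.
\]
Writing $Y:=\log Z_S(0)$ and $x_0:=3\gamma S$, we conclude that
\begin{equation}\label{three}
 \log\E\e^{qY}=\gamma Sk+(q-k)x_0+O(k)\qquad[q=k-1,\,k,\,k+1].
\end{equation}
The cases $q=k\pm1$ show that, for a large constant $C_1$, the event $\{|Y-x_0|>C_1k\}$ contributes at most half of $\E\e^{kY}$. Put $b(x):=\{2k(x-\gamma S)\}^{1/2}$. By splitting the complementary range into unit intervals, we find a point $x_1=x_0+O(k)$ such that
\[
 \P\{Y>x_1\}\ge\e^{-b(x_1)^2/2-Ck}.
\]
Chebyshev's inequality and \eqref{three} give $\P\{Y>x\}\le\e^{-b(x)^2/2+Ck}$ for all $x>\gamma S$.

It remains to move the lower bound from $x_1$ to a prescribed point. Let $\Phi$ be the standard normal distribution function. We claim that $\beta(x):=\Phi^{-1}(\P\{Y\le x\})$ is concave. Let $(e_i)$ be an orthonormal basis of $L^2([0,S]\times\R)$ that consists of bounded functions, and put $a_i:=\int_0^Se_i(S-r,X_r)\,\d r$. The conditional expectation of $Z_S(0)$ given $\xi(e_1),\dots,\xi(e_n)$ is
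\[
 \mathbf E\Big[Z_0(X_S)\exp\sum_{i\le n}\left(\sqrt\nu\,a_i\xi(e_i)-\tfrac\nu2a_i^2\right)\Big],
\]
as one checks by testing against Gaussian exponentials. Its logarithm is a convex function of a standard Gaussian vector. Ehrhard's inequality \cite{Ehr} implies that $x\mapsto\Phi^{-1}(\P\{H\le x\})$ is concave for every such convex function $H$. The claim follows by martingale convergence.

In the range $x=x_0+O(k)$, we have $b\asymp k^{3/2}$ and $b''=O(k^{-5/2})$. So our two tail bounds say that $\beta\ge b-Ck^{-1/2}$ throughout this range, and that $\beta(x_1)\le b(x_1)+Ck^{-1/2}$. By concavity,
\[
 \beta(x)\le2\beta(x_1)-\beta(2x_1-x)\le2b(x_1)-b(2x_1-x)+Ck^{-1/2}\le b(x)+Ck^{-1/2}.
\]
Hence $\P\{Y>x\}\ge\e^{-b(x)^2/2-Ck}$, which is (2).
\end{proof}

The second lemma compares the nonlinear equation with the linear one.

\begin{lemma}\label{lem:lin}
Let $k$ be large and $w(x):=\min(1,\e^{k^8-|x|})$. Let $v$ solve \eqref{SHEk} with $v_0\ge0$ and $\|\sup_{[n,n+1]}v_0\|_k\le aw(n)$ for all $n$, and let $Z_0=v_0$. Let $1\le S\le k^2t$ and $m:=a\e^{\gamma S}$. For every $\delta\in(0,1]$ there is an adapted field $\hat v$ such that
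\[
 \P\{\hat v_S\not\equiv v_S\}\le(Cm/\delta)^k,\qquad|\hat v_S-Z_S|_{k,1}\le\eta(\delta)m,\qquad\sup_n\left\|\,\|\hat v_S\|_{C^{1/16}[n,n+1]}\right\|_k\le Cm.
\]
Here $C$ and $\eta$ depend only on $(\sigma,t)$, and $\eta(0+)=0$.
\end{lemma}

\begin{proof}
Since $v\ge0$, we may assume that $\sigma(z)=\lambda z$ for $z<0$. Let $r(z):=\sigma(z)-\lambda z$, and introduce the barrier $\bar b(s):=\delta\e^{-\gamma(S-s)}$. Let $\hat v$ start from $v_0$ and solve \eqref{SHEk} with the coefficient
\[
 \hat\sigma(s,z):=\lambda z+r\left(\min\{z,\bar b(s)\}\right).
\]
This coefficient is uniformly Lipschitz in $z$, and $|\hat\sigma(s,z)-\lambda z|\le\omega(\bar b(s))|z|$. By uniqueness, $\hat v=v$ until $\hat v$ first exceeds the barrier somewhere.

Divide $[0,S]$ at equally spaced times $0=s_0<s_1<\cdots$, with spacing in $[1,2]$, and put $\omega_j:=\omega(\bar b(s_{j+1}))$. Then
\[
 \sum_j\omega_j\le\omega(\delta)+\gamma^{-1}\int_0^\delta\omega(b)\,\frac{\d b}b,
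\]
which is bounded and tends to $0$ with $\delta$. Let $Z^{(j)}$ be the linear solution that starts from $\hat v_{s_j}$ at time $s_j$. Two applications of Lemma \ref{lem:mom}, first to $\hat v$ and then to $\hat v-Z^{(j)}$, give
\[
 |\hat v_{s_{j+1}}-Z^{(j)}_{s_{j+1}}|_{k,1}\le C\omega_j|\hat v_{s_j}|_{k,1}.
\]
The difference $Z^{(j+1)}-Z^{(j)}$ is the linear solution that starts from this error at time $s_{j+1}$. So telescoping and Lemma \ref{lem:PAM}(1) yield
\[
 \e^{-\gamma s_i}|\hat v_{s_i}-Z_{s_i}|_{k,1}\le C\sum_{j<i}\omega_j\e^{-\gamma s_j}|\hat v_{s_j}|_{k,1},\qquad\e^{-\gamma s_i}|Z_{s_i}|_{k,1}\le Ca.
\]
By the discrete Gronwall inequality, $|\hat v_{s_j}|_{k,1}\le Ca\e^{\gamma s_j}$. This proves the second assertion, and Lemma \ref{lem:mom}(2), applied to the last time step, proves the third.

Next apply Lemma \ref{lem:mom} from time $s_{j-1}$, or from time $0$ if $j=0$. It shows that the supremum of $|\hat v|$ over the box $[s_j,s_{j+1}]\times[n,n+1]$ has $L^k(\P)$ norm at most $Ca\e^{\gamma s_j}$. So the barrier is crossed in that box with probability at most $(Cm/\delta)^k$. There are $O(k^{10})$ boxes with $|n|\le2k^8$, and this factor is absorbed in $C^k$. For the other boxes, iterating Lemma \ref{lem:mom} with the weight $w$ bounds the same norm by $\e^{Ck^2}aw(n)\le a\e^{-|n|/4}$. Summing over all boxes proves the first assertion.
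\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}: Part 1]
Let $f\in\mathcal L_h$, and rescale by $k$, so that the total time is $k^2t$. We spend the first unit of time on \eqref{start}. By comparison and translation, we may then restart from $v_0=a\1_{[-1,1]}$ with $a=c\e^{-h}$.

Let $S:=k^2t-2$ and $m:=a\e^{\gamma S}$. By \eqref{kh} and Lemma \ref{lem:PAM}(2), there is a $c_0>0$ such that, for every fixed $b>0$ and all large $h$,
\[
 \P\{Z_S(0)>3b\}\ge(c_0m/b)^k.
\]
By Lemma \ref{lem:lin}, the three events
\[
 \{|\hat v_S(0)-Z_S(0)|>b\},\qquad\Big\{\sup_{|x|\le\varepsilon}|\hat v_S(x)-\hat v_S(0)|>b\Big\},\qquad\{\hat v_S\not\equiv v_S\}
\]
have probabilities at most $(\eta(\delta)m/b)^k$, $(C\varepsilon^{1/16}m/b)^k$ and $(Cm/\delta)^k$, respectively. Choose $\delta$ and $\varepsilon$, and then $b$, so small that each of these is at most $(c_0m/4b)^k$. These choices do not depend on $h$. By \eqref{kh},
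\[
 \P\{v_S\ge b\text{ on }[-\varepsilon,\varepsilon]\}\ge\tfrac14(c_0m/b)^k\ge\e^{-J_t(h)-Ck}.
\]
For a large constant $\Gamma$, the control $\rho=\Gamma\1_{[0,1]\times[-2,2]}$ satisfies $\varphi_1[b\1_{[-\varepsilon,\varepsilon]},\rho](0)\ge K+1$. By Lemma \ref{lem:FW}(1), the solution therefore reaches $K$ at the end of the last unit of time with conditional probability at least $\e^{-Ck}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}: Part 2]
Let $f\in\mathcal U_h$. Its $k$-rescaled version is supported in $[-k^8,k^8]$ and has mass at most $C\e^{-h}$ on every unit interval. By Lemma \ref{lem:rough} with $q=k$, the function $v_1$ satisfies the hypothesis of Lemma \ref{lem:lin} with $a=C\e^{-h}$.

Fix $R\ge1$, and apply that lemma from time $1$, with $\delta=1$ and $S=k^2t-1-R$. By \eqref{kh}, $m^k\le\e^{-J_t(h)}(C\e^{-\gamma R})^k$, where $C$ does not depend on $R$. Continue $\hat v$ for the remaining time $R$ with the true coefficient $\sigma$. By Lemma \ref{lem:mom}, its final supremum over each unit interval has $L^k(\P)$ norm at most $C(R)m$. Hence
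\[
 \up(h)\le(Cm)^k+k\left(C(R)m/K\right)^k\le\e^{-J_t(h)}\left[(C\e^{-\gamma R})^k+(C(R)/K)^k\right].
\]
Choose $R$ large, and then $K$ large.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:crit}}

We first derive a criterion for boundedness and a criterion for unboundedness in terms of $\up$ and $\lo$. Then we insert the tail estimates.

Both criteria rely on localization. Let $\tilde u$ be obtained from $u$ by setting either the initial function or the noise equal to zero outside $[y-R,y+R]$. Lemma \ref{lem:mom}, with $k=1$, $q=16$ and $w(x)=\e^{|x-y|-R}$, gives
\begin{equation}\label{local}
 \E\Big[\sup_{t\le T}\ \sup_{|x-y|\le R/2}|u_t(x)-\tilde u_t(x)|^{16}\Big]\le C\e^{-8R}.
\end{equation}

\subsection{Part 1 of the Proof}

We show that
\begin{equation}\label{conv}
 \sum_{h=h_0}^\infty h^3N(h+1)\left(\up(h)+\e^{-h^2}\right)<\infty\text{ for some $h_0$}
 \quad\Longrightarrow\quad\limsup_{|x|\to\infty}\sup_{t\in[\tau,T]}u_t(x)\le2K\ \text{ a.s.}
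\end{equation}

We may take $h_0$ large. For $n\in\Z$, let $h(n)$ be the least integer $h\ge h_0$ such that some $(h+1)$-heavy cell lies within distance $2h^3$ of $n$. This number is finite by (a). At most $Ch^3N(h+1)$ integers $n$ have $h(n)=h$.

If $h(n)=h>h_0$, then no $h$-heavy cell lies within distance $2(h-1)^3\ge h^3+1$ of $n$. So $u_0(n+\cdot)\1_{[-h^3,h^3]}\in\mathcal U_h$, and \eqref{local} gives
\[
 \P\Big\{\sup_{[\tau,T]\times[n,n+1]}u\ge2K\Big\}\le\up(h)+\e^{-h^2}.
\]
These probabilities are summable in $n$, and the Borel--Cantelli lemma proves \eqref{conv}.

\subsection{Part 2 of the Proof}

We show that
\begin{equation}\label{div}
 \min\{N(h),\e^{h^2}\}\,\lo(h)\ge h^7\text{ for arbitrarily large $h$}\quad\Longrightarrow\quad\inf_{t\in[\tau,T]}M(t)\ge K-3\ \text{ a.s.}
\end{equation}

Take such an $h$, and note that $\lo:=\lo(h)\ge\e^{-h^2}$. We can select $n$ heavy cells whose left endpoints $y_1,\dots,y_n$ are more than $2h^3$ apart, with $n\le\e^{h^2}$ and $n\lo\ge ch^{7/2}$.

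Fix $i$ and $t\in[\tau,T]$, and let $f$ be the restriction of $u_0$ to the $i$th cell. Some point $x_i(t)$ has $\P\{u^f_t(x_i(t))\ge K\}\ge\lo/2$. Since $\E u^f_t=p_t*f$ has Gaussian decay, Markov's inequality forces $|x_i(t)-y_i|\le h^2$.

Let $u^{(i)}$ start from $u_0$ and be driven only by the noise in $[y_i-h^3,y_i+h^3]$. These $n$ fields are independent. By comparison and \eqref{local},
\[
 \P\{u^{(i)}_t(x_i(t))\ge K-1\}\ge\lo/3.
\]
Choose a grid in $[\tau,T]$ with mesh at most $\e^{-2h^2}$ and with at most $C\e^{2h^2}$ points. Consider three events.
\begin{itemize}
\item At some grid time $t$, $u^{(i)}_t(x_i(t))<K-1$ for every $i$. This has probability at most $C\e^{2h^2-n\lo/3}$.
\item For some $i$, $|u-u^{(i)}|>1$ somewhere in $[\tau,T]\times[y_i-h^2,y_i+h^2]$. By \eqref{local}, this has probability at most $Cn\e^{-8h^3}$.
\item In one of those rectangles, some time increment of $u$ over a time at most $\e^{-2h^2}$ exceeds $1$ in absolute value. By Lemma \ref{lem:mom}(2), this has probability at most $Cnh^2\e^{-2h^2}$.
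\end{itemize}
All three bounds tend to $0$ as $h\to\infty$. If none of the events occurs, then $M(t)\ge K-3$ for every $t\in[\tau,T]$. This proves \eqref{div}.

\subsection{Part 3 of the Proof}

We first finish the proof of Theorem \ref{th:main}. The assertions about $I$ were proved in Section 2.

If $0<\tau<T<T'<T_*$, then $\log N(h)\le I(h)/\sqrt{T'}$ for all large $h$. By Lemma \ref{lem:add} and Theorem \ref{th:tails}, the series in \eqref{conv} converges for every $K>0$. Let $K\downarrow0$, $\tau\downarrow0$ and $T\uparrow T_*$ along sequences, and use the continuity of $u$. This proves (1).

If $T_*<\tau'<\tau<T$, then $\log N(h)\ge I(h)/\sqrt{\tau'}$ for arbitrarily large $h$. By Theorem \ref{th:tails}, \eqref{div} applies for every $K$. Let $K\uparrow\infty$, $\tau\downarrow T_*$ and $T\uparrow\infty$ along sequences to obtain (2).

For (3), fix $t>0$, and let $\tilde u^{(n)}$ be driven only by the noise in $[n-|n|/2,n+|n|/2]$. By \eqref{local} and the Borel--Cantelli lemma, the event $\{M(t)<\infty\}$ agrees a.s.\ with
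\[
 \Big\{\limsup_{|n|\to\infty}\max_{[n,n+1]}\tilde u^{(n)}_t<\infty\Big\}.
\]
This is a tail event for the independent restrictions of $\xi$ to the strips $\R_+\times[j,j+1)$. Kolmogorov's zero--one law completes the proof of Theorem \ref{th:main}.

For Theorem \ref{th:crit}, take $\tau=T=t$. Suppose that \eqref{test} holds. Since $J_t(h+1)=J_t(h)+O(\sqrt h)$, Theorem \ref{th:sharp}(2) provides a $K$ for which the series in \eqref{conv} converges. So $M(t)<\infty$ a.s. If \eqref{test} fails, then Theorem \ref{th:sharp}(1) shows that \eqref{div} applies for every $K$. So $M(t)=\infty$ a.s.

Finally, let $u_0$ be even and nonincreasing on $[0,\infty)$, and put $x(h):=\sup\{x\ge0:u_0(x)\ge\e^{-h}\}$. Then $N(h)=2\sqrt h\,x(h)+O(1)$. Thus \eqref{test} holds if and only if $\log x(h)\le J_t(h+C)$ for some $C$ and all large $h$. Since $J_t^{-1}(y)=(9\lambda^4t/32)^{1/3}y^{2/3}$, this is equivalent to \eqref{bigO}.\qed

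\end{document}
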